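\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{conjecture}{Conjecture}
\numberwithin{lemma}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\head}{\mathrm{head}}
\newcommand{\tail}{\mathrm{tail}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\NW}{NW_{\mathcal D}^{\textsc{majority}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of the Fefferman--Umans theorem\\ on pseudorandom generators and BQP vs.\ PH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fefferman and Umans proved that if the Nisan--Wigderson generator with {\sc majority} as its hard function fools $AC_0$, then there is an oracle relative to which BQP is not contained in PH. Most of their work goes into an instance of the generator that a quantum computer can break. It comes from an efficiently computable unitary whose row supports form a design, an object that the later unconditional separation of Raz and Tal does not supply. We give a short, self-contained proof of their theorem.
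\begin{enumerate}
\item Our unitary is a layer of Hadamard gates, a classical permutation, and a second layer of Hadamard gates. A single character sum gives its entries, and thereby proves both that the rows are orthogonal and that the circuit is correct.
\item The parameters improve. All rows belong to the design, rather than half of them, and two rows share at most two positions, rather than four. The original rows are recovered by tensoring with a one-qubit gate.
\end{enumerate}
The resulting two-query algorithm accepts the generator's distribution on $2N$ bits with probability at least $1/3$, and the uniform distribution with probability $1/N$.
\end{abstract}

\section{Introduction}

Write $U_t$ for a uniformly random $t$-bit string. A pseudorandom generator expands $U_t$ into a string that a given class of tests cannot tell from uniform. The generator of Nisan and Wigderson \cite{NW94} does so by evaluating a hard function on many nearly disjoint subsets of the seed. Fefferman and Umans \cite{FU10} found that one instance of it, with {\sc majority} as the hard function, fails against fast quantum tests, although it plausibly succeeds against constant-depth circuits. We recall their setting.

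\begin{definition}[\cite{NW94}]
An {\em $(\ell,p)$ design} is a family ${\mathcal D}=\{S_1,\ldots,S_m\}$ of $\ell$-element subsets of a universe $[t]$, any two of which have at most $p$ elements in common.
\end{definition}

\begin{definition}[\cite{NW94,FU10}]
For such a design, $\NW$ maps a $t$-bit seed to $m$ bits. Its $i$-th output is the majority of the seed bits in $S_i$, taken after negating a fixed subset of them that may depend on $i$. Ties are broken by any fixed rule.
\end{definition}

As in \cite{FU10}, $AC_0$ here means constant depth and quasipolynomial size.

\begin{conjecture}[\cite{FU10}]
\label{conj:fu}
For $(\ell,O(1))$ designs with $t,m\le\poly(\ell)$, every family of constant-depth circuits of size $\exp(\poly\log m)$ distinguishes $(U_t,\NW(U_t))$ from $U_{t+m}$ with advantage $o(1)$.
\end{conjecture}

We prove the following form of the main result of \cite{FU10}.

\begin{theorem}
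\label{thm:main}
For $n\ge1$ let $q=2^n$ and $N=q^2/2$.
\begin{enumerate}
\item There is an explicit matrix $A\in\{0,+1,-1\}^{N\times N}$ whose row supports form a $(q,2)$ design $\mathcal D$, such that $A/\sqrt q$ is unitary and is computed exactly by uniform quantum circuits of size $\poly(n)$.
\item With the negations given by the signs of $A$, a uniform quantum algorithm with two queries and $\poly(n)$ gates accepts $(U_N,\NW(U_N))$ with probability at least $1/3$, and accepts $U_{2N}$ with probability $1/N$.
\item If Conjecture \ref{conj:fu} holds, even for this one family of generators, then $BQP^O\not\subseteq PH^O$ for some oracle $O$.
\end{enumerate}
\end{theorem}

The first two parts are unconditional. In \cite{FU10} the design is a $(2q,4)$ design occupying half the rows of a $q^2\times q^2$ unitary. Section \ref{sec:discussion} derives that version from ours.

\subsection{The BQP vs.\ PH question}

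The question of an oracle separation goes back to Bernstein and Vazirani \cite{BV93}. Aaronson \cite{Aar10} proposed to settle it with a distribution that a polylogarithmic-time quantum algorithm can tell from uniform while $AC_0$ cannot. Fefferman and Umans extended his algorithm from the Fourier transform to other unitaries, and so connected the question to the Nisan--Wigderson generator. Their result was later incorporated in joint work with Shaltiel and Viola \cite{FSUV13}.

Raz and Tal \cite{RT19} then proved the separation with no conjecture. The shortest proof of their theorem that we know is Wu's \cite{Wu20}. It applies Dynkin's formula to a stopped Brownian motion, and it imports Tal's bound on the Fourier spectrum of $AC_0$ \cite{Tal17}, which in turn rests on switching lemmas. Mantri \cite{Man26} recently gave a different proof, through a new switching theorem. These results imply the conclusion of part 3, but they concern other distributions and give neither part 1 nor part 2. We use none of them. Our subject is the theorem of \cite{FU10}, with its hypothesis, and we do not prove Conjecture \ref{conj:fu}.

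\subsection{Techniques}

\paragraph{The unitary.}
Lines in the plane $\F_q^2$ form a design, but their indicator vectors are not orthogonal. Fefferman and Umans obtain $q^2/2$ orthogonal vectors by taking differences of parallel lines, and then complete these to a unitary in dimension $q^2$. The completion is the expensive step. It uses a Haar-type matrix, a block matrix built from traces and a generator of $\F_q^*$, a general lemma on implementing block-diagonal unitaries, and a check that certain correction terms miss the relevant rows.

We observe that nothing needs to be completed. If the two lines of each pair differ in the first bit of their intercepts, then all $q^2/2$ vectors change sign when the first bit of the vertical coordinate is flipped. Such vectors form a space of dimension exactly $q^2/2$. So we delete that bit from the coordinates and record it as a sign, which leaves a square matrix. Only the vertical frequencies $(1,k)$ survive. None of them is zero, so in the Fourier bases the matrix is a permutation, with no exceptional block.

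\paragraph{Sources of the ideas.}
The use of lines, and of the Fourier transform to diagonalize their shifts, comes from \cite{FU10}. Our factorization is a signed form of the Fourier slice theorem for the finite Radon transform \cite{MF93}. The closest construction we know is the quantum Radon transform of Ma, Li and Zhao \cite{MLZ21}, which also combines antisymmetry, Fourier transforms and reversible multiplication. They work with the integers modulo a power of two, where distinct lines can share many points, and their application is image processing. Quotients of a plane by an involution are classical in design theory, under the name of semibiplanes \cite{Hug78}. The distinguishing algorithm is that of \cite{Aar10,FU10}, for which we give a direct moment calculation, and the final diagonalization is standard \cite{FSS84,Aar10}.

\section{The distinguishing framework}
\label{sec:framework}

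\subsection{Quantum preliminaries}

Let $\ip{\cdot}{\cdot}$ denote the dot product of bit strings modulo $2$. The Hadamard transform $H_r$ has entries $2^{-r/2}(-1)^{\ip{i}{j}}$ for $i,j\in\{0,1\}^r$, and costs $r$ gates. We write input bits as $\pm1$. One query, with its target qubit in the state $H_1|1\rangle$, performs the {\em phase query} $|i\rangle\mapsto x_i|i\rangle$.

A unitary on $r$ qubits is {\em efficiently computable} if it has a circuit of size $\poly(r)$, possibly with ancillas that begin and end in $|0\rangle$, as in \cite{FU10}. The circuits are {\em uniform} if they can be printed in time $\poly(r)$. Our construction needs only Hadamard, NOT and Toffoli gates. It relies on two textbook facts.
\begin{itemize}
\item If a permutation of $\{0,1\}^r$ and its inverse are computable in polynomial time, then its permutation matrix is efficiently computable by uniform circuits of NOT and Toffoli gates \cite{Ben73}.
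\item An irreducible polynomial of degree $n$ over $\F_2$ can be found deterministically in time $\poly(n)$ \cite{Sho90}. Hence arithmetic in $\F_{2^n}$ takes uniform polynomial time.
\end{itemize}

\subsection{The algorithm}

Let $N=2^r$, and let $A\in\{0,+1,-1\}^{N\times N}$ have nonzero, pairwise orthogonal rows. Scaling the rows to unit length gives a unitary $\overline A$. For $M\le N$, let $D_{A,M}$ be the distribution of $(x,z)\in\{\pm1\}^{2N}$ in which $x$ is uniform, $z_i=\sgn((Ax)_i)$ for $i\le M$, and the other $z_i$ are independent fair signs. When $(Ax)_i=0$, any rule may be used to choose $z_i\in\{\pm1\}$. The main theorem needs only $M=N$, but the general case costs nothing more.

\begin{theorem}
\label{thm:alg}
There is a quantum algorithm, consisting of two queries, $O(r)$ further gates and one application of $\overline A$, that accepts $U_{2N}$ with probability $1/N$ and accepts $D_{A,M}$ with probability at least $\frac13(M/N)^2$.
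\end{theorem}

\begin{proof}
Starting from $|0^r\rangle$, apply $H_r$, a phase query to $x$, the unitary $\overline A$, a phase query to $z$, and $H_r$. Measure, and accept on the outcome $0^r$. The amplitude of this outcome is
\[
\varphi=\frac1N\sum_i z_iY_i,\qquad\text{where } Y=\overline Ax .
\]
If $z$ is uniform and independent of $x$, then $\E[\varphi^2]=\E\|Y\|^2/N^2=1/N$.

Now let $(x,z)$ be drawn from $D_{A,M}$. Each $Y_i$ is a normalized sum of independent fair signs, so $\E[Y_i^2]=1$ and $\E[Y_i^4]\le3$. H\"older's inequality $\E[Y_i^2]\le(\E|Y_i|)^{2/3}(\E[Y_i^4])^{1/3}$ then gives $\E|Y_i|\ge1/\sqrt3$. The term $z_iY_i$ equals $|Y_i|$ for $i\le M$ and has mean zero for $i>M$. Therefore $\E[\varphi^2]\ge(\E[\varphi])^2\ge\frac13(M/N)^2$.
\end{proof}

\section{A unitary whose row supports form a design}
\label{sec:construction}

\subsection{The signed-lines construction}

Let $q=2^n$, and identify $\F_q$ with $\{0,1\}^n$ through an $\F_2$-basis $e_1,\ldots,e_n$. For $w\in\F_q$, let $\head(w)$ be its first bit, and let $\tail(w)\in V=\F_2^{n-1}$ be the remaining bits. Both maps are $\F_2$-linear. Index rows and columns by $\F_q\times V$, a set of size $N=q^2/2$, and define
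\begin{equation}
\label{eq:A}
A[(a,b),(u,v)]=
\begin{cases}
(-1)^{\head(au)} & \text{if } v=\tail(au)+b,\\
0 & \text{otherwise.}
\end{cases}
\end{equation}

\begin{lemma}
\label{lem:design}
The row supports of $A$ form a $(q,2)$ design.
\end{lemma}

\begin{proof}
Each row has one nonzero entry for each $u\in\F_q$. Distinct rows $(a,b)$ and $(a',b')$ meet at those $u$ for which $\tail((a-a')u)=b'-b$. If $a=a'$, there are none. Otherwise $u\mapsto(a-a')u$ is a bijection and $\tail$ is two-to-one, so there are two.
\end{proof}

\subsection{A local decomposition}

For $k\in V$, let $L_k$ be the $n\times n$ matrix over $\F_2$ with $(i,j)$ entry $\ip{(1,k)}{e_ie_j}$. By bilinearity, for all $a,u\in\F_q$,
\begin{equation}
\label{eq:L}
\ip{L_ka}{u}=\ip{(1,k)}{au}=\head(au)+\ip{k}{\tail(au)}.
\end{equation}
If $a\ne0$, then $u=e_1/a$ makes this expression equal to $1$, so $L_ka\ne0$. Thus $L_k$ is invertible, and
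\[
P:\ |a,k\rangle\mapsto|L_k^{-1}a,\,k\rangle
\]
is a permutation matrix. Field multiplication and Gaussian elimination compute this permutation and its inverse in time $\poly(n)$, so $P$ has uniform circuits of size $\poly(n)$.

\begin{theorem}
\label{thm:factor}
We have
\[
A/\sqrt q=(I_q\otimes H_{n-1})\cdot P\cdot H_{2n-1}.
\]
In particular, $A/\sqrt q$ is unitary and is efficiently computable by uniform circuits.
\end{theorem}

\begin{proof}
Row $(a,k)$ of $PH_{2n-1}$ is row $(L_ka,k)$ of $H_{2n-1}$. So, by (\ref{eq:L}), the entry of the right-hand side in row $(a,b)$ and column $(u,v)$ is
\[
\sum_{k\in V}\frac{(-1)^{\ip{b}{k}}}{\sqrt{q/2}}\cdot\frac{(-1)^{\ip{L_ka}{u}+\ip{k}{v}}}{\sqrt{q^2/2}}
=\frac{(-1)^{\head(au)}}{\sqrt q}\cdot\frac1{|V|}\sum_{k\in V}(-1)^{\ip{k}{\,b+v+\tail(au)}}.
\]
The average over $k$ is $1$ if $v=\tail(au)+b$, and $0$ otherwise. This agrees with (\ref{eq:A}).
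\end{proof}

\section{Putting the pieces together}
\label{sec:together}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part 1 is Lemma \ref{lem:design} together with Theorem \ref{thm:factor}.

The sign of $(Ax)_i$ is the majority of the bits of $x$ in the support of row $i$, negated where that row has a $-1$. Hence $D:=D_{A,N}$ is the distribution $(U_N,\NW(U_N))$, and part 2 is Theorem \ref{thm:alg} with $M=N$.

For part 3, let $\alpha(w)$ be the probability that the algorithm accepts $w\in\{\pm1\}^{2N}$, and consider the promise problem
\[
\mathrm{YES}_n=\{w:\alpha(w)\ge1/6\},\qquad \mathrm{NO}_n=\{w:\alpha(w)\le1/12\}.
\]
A constant number of repetitions of the algorithm solves it with bounded error. By part 2,
\[
\tfrac13\le\E[\alpha(D)]\le\tfrac16+\tfrac56\Pr[D\in\mathrm{YES}_n],
\]
so $\Pr[D\in\mathrm{YES}_n]\ge1/5$. By Markov's inequality, $\Pr[U_{2N}\notin\mathrm{NO}_n]\le12/N$. A circuit that is correct on the whole promise therefore distinguishes $D$ from $U_{2N}$ with advantage at least $1/5-12/N$.

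Our design has $\ell=q$, $p=2$ and $t=m=\ell^2/2$, so Conjecture \ref{conj:fu} applies to it and rules out such an advantage. It follows that
\begin{quote}
$(*)$\quad every family of constant-depth circuits of size $2^{\poly(n)}$ errs on some input in $\mathrm{YES}_n\cup\mathrm{NO}_n$, for all sufficiently large $n$.
\end{quote}
The usual diagonalization, written out in Appendix \ref{app:oracle}, turns $(*)$ into the required oracle.
\end{proof}

\section{Discussion}
\label{sec:discussion}

\paragraph{Recovering the paired lines.}
The vectors of \cite{FU10} are indexed by a slope $a\in\F_q$ and an intercept $\beta$ in one half of $\F_q$. Each is $-1$ on the line $y=au+\beta$, is $+1$ on a parallel partner line, and is zero elsewhere. Take the intercepts $\beta=(0,b)$ with $b\in V$, and let the partner have intercept $(1,b)$. At the point $(u,y)$ with $y=(c,v)$, the vector then has the value $-(-1)^cA[(a,b),(u,v)]$. Listing the columns with $c=0$ first, we see that the paired-lines vectors are the rows of $(-A\mid A)$. After normalization they are the first $q^2/2$ rows of
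\[
\frac1{\sqrt2}\begin{pmatrix}-1&1\\1&1\end{pmatrix}\otimes\frac{A}{\sqrt q}.
\]
The first factor is a Hadamard gate between two NOT gates. So the paired-lines vectors are half the rows of an efficiently computable unitary, which is the content of \cite[Theorem 4.4]{FU10}. Theorem \ref{thm:alg}, with $M$ equal to half the dimension, breaks the corresponding generator as well.

\paragraph{The extremal parameters.}
Appendix B of \cite{FU10} describes a unitary in odd characteristic in which all rows take part, $p\le2$ and $t\le\ell^2$, and asks for a local decomposition that would make it usable in an algorithm. The matrix (\ref{eq:A}) has all three properties, and Theorem \ref{thm:factor} decomposes it. These parameters are thus attained efficiently, although by a different matrix from theirs.

\appendix

\section{From the promise problem to an oracle}
\label{app:oracle}

Since $2N=2^{2n}$, the restriction of an oracle $O$ to strings of length $2n$ is an input $w_n\in\{\pm1\}^{2N}$. Let
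\[
L^O=\{1^n: n\ge3,\ w_n\in\mathrm{YES}_n\}.
\]
We keep $w_n\in\mathrm{YES}_n\cup\mathrm{NO}_n$ for every $n\ge3$, which guarantees $L^O\in BQP^O$. Start from any oracle with $w_n\in\mathrm{NO}_n$ for all $n\ge3$. One exists because $12/N<1$ for these $n$.

Enumerate the PH oracle machines $T_1,T_2,\ldots$, each given by a constant number of polynomially bounded quantifiers followed by a predicate with a polynomial clock. At stage $j$, regard the answer of $T_j$ on $1^n$ as a function of $w_n$, with the rest of the current oracle held fixed. This function has a constant-depth circuit of size $2^{\poly(n)}$ \cite{FSS84}: each quantifier becomes a layer of AND or OR gates, and the predicate is a decision tree of depth $\poly(n)$, hence a DNF of size $2^{\poly(n)}$.

By $(*)$, we can choose $n\ge3$, with $2n$ larger than every length frozen so far, and an input in $\mathrm{YES}_n\cup\mathrm{NO}_n$ on which this circuit errs. Set $w_n$ to that input. Then freeze the oracle at all lengths up to $2n$, and at all lengths that $T_j$ can query on $1^n$.

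Each length is modified at most once, so the stages define a limiting oracle $O$ that respects the promise. Relative to it, every $T_j$ disagrees with $L^O$ on some input. Hence $L^O\in BQP^O\setminus PH^O$. \qed

\section{Almost $k$-wise independence}

Fefferman and Umans relate their conjecture to Aaronson's Generalized Linial--Nisan conjecture through a separate fact about arbitrary designs \cite[Theorem 2.2]{FU10}. The main theorem does not use it. For completeness we prove it by their idea of conditioning on shared seed bits, applied once instead of coordinate by coordinate.

\begin{proposition}
Let $\mathcal D$ be an $(\ell,p)$ design with $p\ge1$, and suppose $pk^2=o(\sqrt\ell)$. Then any $k$ coordinates of $(U_t,\NW(U_t))$ take any prescribed values with probability $2^{-k}\bigl(1\pm O(pk^2/\sqrt\ell)\bigr)$.
\end{proposition}

\begin{proof}
Let the $k$ coordinates consist of a set $T$ of seed positions and a set $J$ of outputs. Let $R$ consist of $T$ and all positions that lie in two or more of the sets $S_j$, $j\in J$. Each such $S_j$ has at most $|T|+p(|J|-1)\le pk$ elements in $R$.

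Fix the seed on $R$. The outputs in $J$ now depend on disjoint sets of bits, so they are independent. Each compares a sum of at least $\ell-pk$ fair signs with a threshold of absolute value at most $pk$. That sum is symmetric and takes any one value with probability $O(1/\sqrt\ell)$. So each output has its prescribed value with probability $\frac12\bigl(1\pm O(pk/\sqrt\ell)\bigr)$. Multiply over $J$, and average over the settings of $R$ that have the prescribed values on $T$, whose total probability is $2^{-|T|}$.
\end{proof}

\end{document}
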